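\documentclass[12pt]{amsart}
\usepackage{fullpage,hyperref}

\title{Factor-balancedness of proper $S$-adic languages by pairing blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}

\begin{document}
\begin{abstract}
A language is letter-balanced when its words of equal length contain each letter equally often, up to a bounded error.
It is factor-balanced when this holds for each factor, with a bound that may depend on the factor.
Poirier and Steiner proved that the language of a left or right proper sequence of substitutions is factor-balanced as soon as infinitely many of its levels are letter-balanced.
We give a simpler proof of this theorem, in its full generality, by pairing off equal blocks at a single level and counting the positions that are left over.
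Neither higher block codings nor frequencies are used.
\end{abstract}

\maketitle

\section{Introduction}
Morse and Hedlund~\cite{MH40} showed that, in two equally long factors of a Sturmian sequence, the numbers of occurrences of a letter differ by at most one.
Allowing any constant in place of one gives the notion of a letter-balanced language, and asking for such a constant for every word, not only for letters, gives that of a factor-balanced language.
The second property is strictly stronger, as the Thue--Morse language shows~\cite{BCB19}.

The passage from letters to longer factors was investigated for primitive substitutions in~\cite{Ada03}, for dendric shifts in~\cite{BCB19}, and for primitive unimodular proper $S$-adic shifts, through their dimension groups, in~\cite{BCDLPP21}.
Poirier and Steiner \cite[Theorem~4.1]{PS24} then proved that one-sided properness is enough, provided that infinitely many levels are letter-balanced.
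They recode words by their overlapping factors of a given length, construct an induced substitution between two such codings, and estimate its effect on preimages that have been cut to the same length.
This shows that a proper substitution turns balancedness for length~$n$ into balancedness for length~$n{+}1$, and the theorem follows by iteration.
More recently, Espinoza, Popoli and Stipulanti \cite[Theorem~1.2]{EPS26} used decisive substitutions to reduce factor-balancedness to letter-balancedness of a desubstituted word.
Their theorem is restricted to linearly recurrent words, for which it also gives a criterion for bounds that are uniform in the factor.

We reprove the theorem of Poirier and Steiner as follows.
Given a word~$v$, we go to a level so deep that the number of occurrences of~$v$ starting in a block, i.e., in the image of a letter of that level, depends only on the letter.
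In two words of equal length, we pair off blocks that come from the same letter.
By letter-balancedness, only boundedly many positions are left over in the word with fewer blocks.
Since the lengths are equal, exactly as many are left over in the other word, and only these positions can make the counts of~$v$ differ.
Thus balancedness is used once, for letters.
The codings, the induced substitutions, the estimates on lengths of images and the balancedness of the intermediate levels are no longer needed.

Several ingredients are known.
Apart from its constant, the statement of Proposition~\ref{p:pairing} is the case $n=1$ of \cite[Proposition~3.3]{PS24}, and the comparison with a prefix in Lemma~\ref{l:shorter} also occurs in the proof of \cite[Lemma~3.1]{PS24}.
Counting factors block by block at a deep level is standard in the theory of Kakutani--Rokhlin towers~\cite{DP22}; see also~\cite{EPS26}.
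Our contribution is the proof by pairing, together with the observation that this one case yields the whole theorem, even when the blocks do not grow.
No result from the literature is used in the proofs.

Section~\ref{sec:balancedness} fixes the notation.
The pairing argument is in Section~\ref{sec:substitutions}.
In Section~\ref{sec:s-adic}, we deduce the theorem and note that the same argument proves its counterpart for non-proper sequences, \cite[Theorem~4.4]{PS24}.

\section{Balancedness} \label{sec:balancedness}
Our terminology is that of~\cite{PS24}.
Alphabets are finite and non-empty, and $A^*$ is the free monoid over~$A$.
We write $|w|$ for the length of a word~$w$ and, for non-empty~$v$, we write $|w|_v$ for the number of positions of~$w$ at which an occurrence of~$v$ starts.
For a \emph{language} $\cL \subseteq A^*$, the set $\cF(\cL)$ consists of all factors of words in~$\cL$; if it equals~$\cL$, then $\cL$ is \emph{factorial}.
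We say that $\cL$ is \emph{$C$-balanced w.r.t.~$v$} if $\big||w|_v - |w'|_v\big| \le C$ whenever $w, w' \in \cL$ have the same length.
It is \emph{$C$-balanced for length~$n$} if this holds for every $v \in A^n$, and \emph{letter-$C$-balanced} in the case $n=1$.
Leaving out~$C$ means that some constant works.
Finally, $\cL$~is \emph{factor-balanced} if it is balanced for every length $n \ge 1$, with a constant that may depend on~$n$.

For words of different lengths, one of the two inequalities remains true.

\begin{lemma} \label{l:shorter}
Let $\cL$ be factorial and $C$-balanced w.r.t.~$v$.
If $y, y' \in \cL$ and $|y| \le |y'|$, then $|y|_v \le |y'|_v + C$.
\end{lemma}

\begin{proof}
The prefix $p$ of~$y'$ of length~$|y|$ is in~$\cL$, so $|y|_v \le |p|_v + C \le |y'|_v + C$.
\end{proof}

\section{Substitutions} \label{sec:substitutions}
By a \emph{substitution} we mean any monoid morphism $\tau: A^* \to B^*$, and we put $\|\tau\| := \max_{a\in A} |\tau(a)|$.
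It is \emph{non-erasing} if no $\tau(a)$, $a \in A$, is empty, and \emph{left} (resp.\ \emph{right}) \emph{proper} if moreover these words have a common first (resp.\ last) letter.
We call $u \in B^*$ a \emph{stable prefix} of~$\tau$ if
\[
\tau(y)\,u \ \mbox{starts with}\ u \quad \mbox{for all}\ y \in A^*.
\]
The empty word is always a stable prefix.

\begin{proposition} \label{p:pairing}
Let $\cL \subseteq A^*$ be factorial and letter-$C$-balanced, and let $\tau: A^* \to B^*$ be a substitution with stable prefix~$u$.
Then $\cF(\tau(\cL))$ is $K$-balanced w.r.t.\ every $v$ with $1 \le |v| \le |u|+1$, where $K = (C\,\#A + 2)\,\|\tau\|$.
\end{proposition}

\begin{proof}
For $t = a_1 \cdots a_m \in A^*$, the word $\tau(t)$ is divided into the (possibly empty) \emph{blocks} $\tau(a_1), \dots, \tau(a_m)$, of \emph{types} $a_1, \dots, a_m$.
In $\tau(t)\,u$, every block is followed by~$u$.
As $|v| \le |u|+1$, the number of occurrences of~$v$ that start in a block depends only on its type.

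Let $w, w' \in \cF(\tau(\cL))$ with $|w| = |w'| \ge |v|$; shorter words do not contain~$v$.
Fix an occurrence of~$w$ in some $\tau(t)$, $t \in \cL$, and let $I$ be the interval formed by its first $|w|-|v|+1$ positions.
Then $|w|_v$ is the number of occurrences of~$v$ in $\tau(t)\,u$ that start in~$I$.
The types of the blocks strictly between those containing the endpoints of~$I$ spell a (possibly empty) factor $y$ of~$t$, so $y \in \cL$.
These blocks lie in~$I$ and cover all but at most $2\|\tau\|$ of its positions.
Define $I'$ and $y'$ in the same way for~$w'$, and assume by symmetry that $|y| \le |y'|$.

For each $a \in A$, pair off as many blocks of type~$a$ in~$\tau(y)$ as possible with blocks of type~$a$ in~$\tau(y')$.
By Lemma~\ref{l:shorter}, at most $C$ blocks of each type remain unpaired in~$\tau(y)$.
Hence at most $K$ positions of~$I$ lie outside the paired blocks.
The same is true for~$I'$, because $\#I' = \#I$ and the two blocks of a pair have the same length.
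Now the paired blocks contribute equally to $|w|_v$ and to~$|w'|_v$, and the remaining positions contribute between $0$ and~$K$ to each.
Therefore $\big||w|_v - |w'|_v\big| \le K$.
\end{proof}

Composing with a left proper substitution extends a stable prefix.
This is the usual rule for composing conjugate morphisms, cf.\ \cite[Chapter~2]{Lot02}.

\begin{lemma} \label{l:prefix}
Let $u$ be a stable prefix of $\tau: A^* \to B^*$, and let $\rho: D^* \to A^*$ be left proper, with common first letter~$b$.
Then $\tau(b)\,u$ is a stable prefix of $\tau \circ \rho$.
\end{lemma}

\begin{proof}
For $y \in D^*$, write $\rho(y)\,b = b\,z$.
Then $\tau(\rho(y))\,\tau(b)\,u = \tau(b)\,\tau(z)\,u$, which starts with $\tau(b)\,u$.
\end{proof}

Stable prefixes can be much longer than the shortest block.
For instance, the $n$-th power of $0 \mapsto 0$, $1 \mapsto 01$ fixes the letter~$0$ and has the stable prefix~$0^n$.
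This is why Theorem~\ref{t:main} below needs no growth condition.

\section{$S$-adic languages} \label{sec:s-adic}
Let $\bsigma = (\sigma_k)_{k\ge0}$ be a sequence of substitutions $\sigma_k: A_{k+1}^* \to A_k^*$, and write $\sigma_{[k,m)} := \sigma_k \circ \cdots \circ \sigma_{m-1}$, which is the identity for $m = k$.
The \emph{language at level~$k$}, denoted by~$\cL_{\bsigma}^{(k)}$, consists of the words that belong to $\cF(\sigma_{[k,m)}(A_m))$ for infinitely many $m > k$.
It is factorial, and we abbreviate $\cL_{\bsigma}^{(0)}$ to~$\cL_{\bsigma}$.
The sequence $\bsigma$ is \emph{left} (resp.\ \emph{right}) \emph{proper} if every $k$ admits an $m > k$ for which $\sigma_{[k,m)}$ is left (resp.\ right) proper.
The individual substitutions may erase letters, and the sizes of the alphabets need not be bounded.

We first check that words of~$\cL_{\bsigma}$ can be desubstituted.

\begin{lemma} \label{l:desub}
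If $\sigma_{[0,j)}$ is non-erasing for some $j \ge k$, then $\cL_{\bsigma} \subseteq \cF\big(\sigma_{[0,k)}(\cL_{\bsigma}^{(k)})\big)$.
\end{lemma}

\begin{proof}
Let $w \in \cL_{\bsigma}$.
For infinitely many~$m$, there is $x \in \cF(\sigma_{[j,m)}(A_m))$ such that $w$ is a factor of $\sigma_{[0,j)}(x)$.
As $\sigma_{[0,j)}$ is non-erasing, we can take $|x| \le |w|$, so a single~$x$ serves for infinitely many~$m$.
Then $y = \sigma_{[k,j)}(x)$ is in~$\cL_{\bsigma}^{(k)}$, and $w$ is a factor of $\sigma_{[0,k)}(y)$.
\end{proof}

We can now prove \cite[Theorem~4.1]{PS24}.

\begin{theorem}[Poirier--Steiner] \label{t:main}
Suppose that $\bsigma$ is left or right proper and that infinitely many of the languages $\cL_{\bsigma}^{(k)}$, $k \ge 0$, counted by their index~$k$, are letter-balanced.
Then $\cL_{\bsigma}$ is factor-balanced.
\end{theorem}

\begin{proof}
Reversing all words if necessary, we may assume that $\bsigma$ is left proper.
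Let $n \ge 1$, and choose $i$ such that $\sigma_{[0,i)}$ is a composition of $n$ left proper substitutions.
These are non-erasing, so $n$ applications of Lemma~\ref{l:prefix}, starting from the identity and the empty word, give a stable prefix $u$ of~$\sigma_{[0,i)}$ with $|u| \ge n$.
Choose $k \ge i$ such that $\cL_{\bsigma}^{(k)}$ is letter-balanced.
The image of $\sigma_{[0,k)}$ is contained in that of~$\sigma_{[0,i)}$, so $u$ is also a stable prefix of~$\sigma_{[0,k)}$.
By Proposition~\ref{p:pairing}, the language $\cF\big(\sigma_{[0,k)}(\cL_{\bsigma}^{(k)})\big)$ is balanced for length~$n$.
It contains $\cL_{\bsigma}$ by Lemma~\ref{l:desub}, since $\sigma_{[0,j)}$ is a composition of left proper substitutions for arbitrarily large~$j$.
\end{proof}

Without properness, a block no longer determines what follows it.
If the blocks are long, it suffices to include the next letter in the type, and the same pairing gives \cite[Theorem~4.4]{PS24}.

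\begin{theorem}[Poirier--Steiner] \label{t:two}
Suppose that $\min_{a\in A_k} |\sigma_{[0,k)}(a)| \to \infty$ as $k \to \infty$ and that, for infinitely many~$k$, the language $\cL_{\bsigma}^{(k)}$ is balanced for length~$2$.
Then $\cL_{\bsigma}$ is factor-balanced.
\end{theorem}

\begin{proof}
Given a non-empty word~$v$, choose $k$ and $C$ such that $\cL = \cL_{\bsigma}^{(k)}$ is $C$-balanced for length~$2$ and all blocks of $\tau = \sigma_{[0,k)}$ have length at least~$|v|$.
Lemma~\ref{l:desub} with $j = k$ gives $\cL_{\bsigma} \subseteq \cF(\tau(\cL))$.
For $w, w' \in \cL_{\bsigma}$ with $|w| = |w'| \ge |v|$, take $I, I'$ and $y, y'$ with $|y| \le |y'|$ as in the proof of Proposition~\ref{p:pairing}.
When a letter~$a$ is followed by~$b$ in~$y$ or in~$y'$, give its block the type~$ab$.
An occurrence of~$v$ that starts in this block lies within~$\tau(ab)$, so blocks of the same type again have the same length and the same contribution.
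Pair them off.
By Lemma~\ref{l:shorter}, the unpaired blocks of $\tau(y)$ are the last one, if any, and at most $C$ of each type.
Hence at most $(C\,(\#A_k)^2 + 3)\,\|\tau\|$ positions are left over in~$I$, and equally many in~$I'$.
This number bounds $\big||w|_v - |w'|_v\big|$.
\end{proof}

We end with a remark on Lemma~\ref{l:desub}.
In~\cite{PS24}, the inclusion is stated for all sequences, as a consequence of the definition, but some hypothesis is needed when letters can be erased.
Over $\{a,b,c,d\}$, let $\sigma_0$ erase $c$ and fix the other letters, and let $\sigma_k$ be $a \mapsto ac$, $b \mapsto b$, $c \mapsto c$, $d \mapsto ab$ for $k \ge 1$.
Then $\sigma_{[1,m)}(d) = a\,c^{m-2}\,b$ for $m \ge 2$, so $ab \in \cL_{\bsigma}$, whereas no word of $\cL_{\bsigma}^{(1)}$ contains both $a$ and~$b$.
As the proofs above show, neither theorem is affected.

\end{document}
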